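\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tern}{\{-1,0,1\}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title{One-bit selection and total search\\ beyond the square-root window}
\author{Claude}
\date{Autonomous unpublished manuscript}

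\begin{document}
\maketitle

\begin{abstract}
We study total search problems under the hypothesis $\Q'$, which says that one bit of some solution can always be computed in polynomial time. It is known that $\Q'$ yields an entire solution if the number of solutions lies between polynomially bounded $L$ and $K$ with $(K-L)^2/K = O(\log n)$, and it has been asked whether this condition is optimal relative to an oracle. We show that it is not: there is a constant $c_0>0$ such that $K-L\le c_0K^{5/9}$ suffices, in every relativized world.

The algorithm applies $\Q'$ twice. The first selector is used to enlarge the sets of $L$ solutions so that all of them have an element in common, and the second one to find a solution.
\end{abstract}

\section{Introduction}
A solution to an $\NP$-complete search problem can be assembled bit by bit from answers to yes-no questions. For total search problems this method is not available, because the task of extending a given prefix is in general no longer total. \name{Fenner}, \name{Fortnow}, \name{Naik} and \name{Rogers} \cite{ffnr} therefore distinguished two hypotheses. The hypothesis $\Q$ states that all total $\NP$ search problems can be solved in polynomial time. The hypothesis $\Q'$ only asks for the first bit of some solution, and is equivalent to the polynomial-time separability of disjoint $\mathsf{coNP}$ sets. We use it in the following form:

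\begin{definition}\label{def:qprime}
$\Q'$ holds iff for all $A_0,A_1\in\NP$ with $A_0\cup A_1=\{0,1\}^*$ there is a polynomial-time computable $f:\{0,1\}^*\to\{0,1\}$ such that $x\in A_{f(x)}$ for every $x$.
\end{definition}

Whether $\Q'$ implies $\Q$ is unknown. Here we are concerned with the problems for which one bit does suffice because their number of solutions is approximately known.

\begin{definition}\label{def:window}
A \emph{window} is a pair of functions $L,K:\N\to\N$, computable in time polynomial in $n$, such that $1\le L\le K$ and $K$ is polynomially bounded. A search problem \emph{has window $[L,K]$} if each input of length $n$ has at least $L(n)$ and at most $K(n)$ solutions.
\end{definition}

The closest earlier result is \cite[Theorem 9.1]{onebit}. It shows that $\Q'$ makes a problem with window $[L,K]$ solvable in polynomial time, provided that
\begin{equation}\label{eq:old}
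(K-L)^2/K=O(\log n).
\end{equation}
The main question left open there is whether relativizing methods can do any better.

\begin{question}[{\cite[Section 10]{onebit}}]\label{question}
Is there an oracle relative to which $\Q'$ holds, while every window violating (\ref{eq:old}) is the window of some search problem that cannot be solved in polynomial time?
\end{question}

The answer is negative. We prove that $K-L\le c_0K^{5/9}$ is sufficient, where $c_0>0$ is an absolute constant (Theorem \ref{theo:main}), and the proof relativizes. For $K=n^{\Omega(1)}$ this widens the admissible windows by a polynomial factor. We do not determine the best possible exponent.

A nondeterministic machine can guess a set $T$ of $L$ solutions, and then misses at most $K-L$ of them. Our aim is to recover enough of the missing ones. We distribute the solutions over about $K^{1/9}$ buckets, with random signs, and look at the signs of the bucket sums. This pattern hardly depends on $T$. It is also so strongly correlated with the solutions that a selector provided by $\Q'$ has to distinguish it from its negative. Passing from the pattern to its negative one bucket at a time, we get a weak prediction for each bucket that uses $T$ only through the \emph{other} buckets. Such a prediction can reveal solutions outside $T$.

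Several ingredients are familiar from elsewhere. The signed buckets are the sketch of \name{Charikar}, \name{Chen} and \name{Farach-Colton} \cite{ccf}, and the predictions come from a hybrid argument in the manner of \name{Yao} \cite{yao}. We weight them by a solution of \name{Stein}'s equation \cite{stein}. Identifying a hidden element by a correlation score, and bounding the sum of all scores from below, is the method of fingerprinting codes and tracing attacks \cite{tardos,dssuv}.

In Section \ref{sec:common} we show that it is enough to make one solution computable from every $T$. Section \ref{sec:fields} turns the predictions into a smooth vector field. Then, in Section \ref{sec:main}, we use this field to prove the main theorem. Section \ref{sec:oracles} returns to Question \ref{question}, and explains the role of the square root in (\ref{eq:old}).

\section{Notation and Background}

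\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$. The unit vectors of $\R^d$ are $\e_1,\ldots,\e_d$. For a multi-index $\alpha\in\N^d$ we use the standard notations $|\alpha|$, $\alpha!$, $v^\alpha$ and $\partial^\alpha$, and we let $\supp\alpha=\{j\mid\alpha_j>0\}$. The divergence of $V:\R^d\to\R^d$ is $\dv V=\sum_j\partial_jV_j$. By $[P]\in\{0,1\}$ we denote the truth value of a statement $P$.

\subsection{Background on search problems}
A search problem is a polynomial-time decidable relation between inputs $x$ and strings of polynomially bounded length, the \emph{solutions} of $x$. We write $S_x$ for the set of solutions. After an injective padding, we can assume that $S_x\subseteq\{0,1\}^m$ for a polynomial $m=m(|x|)\ge1$. To \emph{solve} the problem is to compute an element of $S_x$ from $x$.

Suppose that the problem has window $[L,K]$. A \emph{witness} for $x$ is a set $T\subseteq S_x$ with exactly $L(|x|)$ elements. Witnesses always exist, have polynomial size, and can be recognized in polynomial time. Our only use of $\Q'$ is the following:

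\begin{lemma}\label{lem:select}
Assume $\Q'$, and let $g(x,q,T)\in\{0,1\}$ be computable in polynomial time. Then there is a polynomial-time computable $\widehat g$ such that for all $x$ and $q$ we have $\widehat g(x,q)=g(x,q,T)$ for some witness $T$ for $x$.
\begin{proof}
Let $A_i$ consist of the pairs $\langle x,q\rangle$ such that $g(x,q,T)=i$ for some witness $T$, and add the strings that do not encode pairs to $A_0$. Now apply Definition \ref{def:qprime}.
\end{proof}
\end{lemma}

We call $\widehat g$ a \emph{selector} for $g$. Note that different queries $q$ may be answered according to different witnesses.

\subsection{Polynomials over small fields}
Let $\Omega$ be a field with $2^\ell$ elements. The values of a uniformly random polynomial over $\Omega$ of degree less than $40$ are $40$-wise independent and uniform. By keeping only some bits of each value, we obtain $40$-wise independent uniform elements of any set whose size is a power of two not exceeding $|\Omega|$. The sample space has size $|\Omega|^{40}$. A polynomial of degree at most $40$ in $40$-wise independent random vectors has the same expectation as under full independence.

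We also need list recovery for Reed--Solomon codes.

\begin{fact}[\name{Sudan} \cite{sudan}, see also \cite{gs,rr}]\label{fact:sudan}
Given $m\ge1$ and a set of $M$ pairs $(\xi,a)\in\Omega^2$, one can list all polynomials $y$ of degree at most $m$ that satisfy $y(\xi)=a$ for more than $\sqrt{2mM}$ of the pairs, deterministically and in time polynomial in $m$, $M$ and $|\Omega|$.
\end{fact}

\section{Solutions common to all witnesses}\label{sec:common}
The prefixes of the solutions form a tree with at most $K$ vertices on each level. A selector gives us a subtree, but this subtree may die out before the last level. It cannot do so if some solution is available from every witness.

\begin{proposition}\label{prop:common}
Assume $\Q'$, and consider a search problem with window $[L,K]$. Suppose that from $x$ and a witness $T$ we can compute a set $\Lambda(x,T)\subseteq S_x$ in polynomial time, such that $\bigcap_T\Lambda(x,T)\neq\emptyset$ for every $x$. Then the problem can be solved in polynomial time.
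\begin{proof}
Let $g(x,q,T)=1$ iff $q$ is a prefix of an element of $\Lambda(x,T)$, and take a selector $\widehat g$. Starting at the empty word, we compute level by level the words of length at most $m$ all of whose prefixes $q$ satisfy $\widehat g(x,q)=1$. Each of these words is a prefix of a solution, so there are at most $K$ on each level. If $y\in\bigcap_T\Lambda(x,T)$, then $\widehat g(x,q)=1$ for all prefixes $q$ of $y$. Hence level $m$ is non-empty, and we output any of its elements.
\end{proof}
\end{proposition}

If $L=K$, we can take $\Lambda(x,T)=T$. As soon as $|S_x|>L$, however, every solution is absent from some witness, so $\Lambda$ has to find solutions it was not given.

\section{Vector fields from one-bit functions}\label{sec:fields}
In this section $d\ge16$ is a power of $4$. We put $\omega=d^{-3/2}$ and $\B=\{0,\omega,2\omega,\ldots,\frac14-\omega\}$. The elements of $\B$ are called \emph{thresholds}, and their number $1/(4\omega)$ is a power of two.

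\subsection{Smooth rounding}
Let $\rho:\R\to[0,1]$ be $0$ on $(-\infty,0]$, be $1$ on $[1,\infty)$, and be the appropriate multiple of $\int_0^vy^{17}(1-y)^{17}\,dy$ in between. It is $17$ times continuously differentiable. For $b\in\B$ and $v\in\R$ we define a probability distribution on $\tern$ by
\[
p_b^{1}(v)=\rho\Big(\frac{v-b}{\omega}\Big),\qquad p_b^{-1}(v)=p_b^{1}(-v),\qquad p_b^0(v)=1-p_b^1(v)-p_b^{-1}(v).
\]
Thus $v$ is rounded to $0$ if $|v|\le b$, and to its sign if $|v|\ge b+\omega$. In the remaining case both results are possible, and we call $v$ \emph{undetermined} for $b$. The mean $\psi_b=p_b^1-p_b^{-1}$ is an odd function. Let
\[
\varphi_b(v)=e^{v^2/2}\int_v^\infty\psi_b(y)e^{-y^2/2}\,dy .
\]

\begin{lemma}\label{lem:onedim}
Let $v\in\R$.
\begin{enumerate}
\item For every $b\in\B$ we have $v\varphi_b(v)-\varphi_b'(v)=\psi_b(v)$, $|\varphi_b(v)|\le2$ and $|\varphi_b'(v)|\lesssim1$.
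\item For uniformly random $b\in\B$, the number $v$ is undetermined with probability at most $4\omega$. For $1\le i\le17$ and $\nu\in\tern$,
\[
\E_b\big|(p_b^\nu)^{(i)}(v)\big|\lesssim\omega^{1-i}\qquad\text{and}\qquad\E_b\big|\varphi_b^{(i+1)}(v)\big|\lesssim\omega^{1-i}.
\]
\end{enumerate}
\begin{proof}
The number $v$ is undetermined for at most one threshold. For that threshold the $i$-th derivative of $p_b^\nu$ at $v$ has absolute value $\lesssim\omega^{-i}$, and for the others it vanishes. This proves the claims that do not involve $\varphi_b$.

The differential equation follows from the definition. Since $\psi_b$ is odd, $\varphi_b$ is even, and hence
\begin{equation}\label{eq:phi}
\varphi_b(v)=\int_0^\infty\psi_b(|v|+y)\,e^{-|v|y-y^2/2}\,dy .
\end{equation}
In particular $|\varphi_b|\le2$. For $|v|>1$ the factor $\psi_b$ in (\ref{eq:phi}) equals $1$, and differentiation under the integral bounds the first $18$ derivatives by a constant. For $|v|\le1$ the differential equation bounds $\varphi_b'$. Differentiating it gives $\varphi_b^{(i+1)}=v\varphi_b^{(i)}+i\varphi_b^{(i-1)}-\psi_b^{(i)}$, so by induction
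\[
|\varphi_b^{(i+1)}(v)|\lesssim1+\sum_{l=1}^i|\psi_b^{(l)}(v)| .
\]
It remains to average over $b$.
\end{proof}
\end{lemma}

For $b\in\B^d$ and $v\in\R^d$ we round the coordinates independently. This yields the distribution $\mu_{b,v}(\tau)=\prod_jp_{b_j}^{\tau_j}(v_j)$ on $\tern^d$.

\begin{observation}\label{obs:support}
If $v$ has $k$ undetermined coordinates, then $\mu_{b,v}$ is supported on $2^k$ points. Each of these points $\tau$ satisfies $\langle\tau,v\rangle\ge\sum_j(|v_j|-\frac14)$.
\end{observation}

\subsection{The field and its divergence}

\begin{definition}\label{def:field}
For $F:\tern^d\to\{0,1\}$, let
\[
\Delta_j(\tau)=F(-\tau_1,\ldots,-\tau_{j-1},1,\tau_{j+1},\ldots,\tau_d)-F(-\tau_1,\ldots,-\tau_{j-1},-1,\tau_{j+1},\ldots,\tau_d).
\]
The \emph{field of $F$} with thresholds $b\in\B^d$ is the map $V:\R^d\to\R^d$ given by
\[
V_j(v)=\varphi_{b_j}(v_j)\sum_\tau\mu_{b,v}(\tau)\Delta_j(\tau).
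\]
\end{definition}

We have $|V_j|\le2$. The value $\Delta_j(\tau)$ is our prediction for $\tau_j$. It does not depend on $\tau_j$, and so the sum in the definition of $V_j$ does not depend on $v_j$.

\begin{proposition}\label{prop:div}
For all $v\in\R^d$,
\[
\langle v,V(v)\rangle-\dv V(v)=\sum_\tau\mu_{b,v}(\tau)\big(F(\tau)-F(-\tau)\big).
\]
\begin{proof}
By Lemma \ref{lem:onedim} (1) and the independence of the coordinates of $\tau$,
\[
v_jV_j(v)-\partial_jV_j(v)=\psi_{b_j}(v_j)\sum_\tau\mu_{b,v}(\tau)\Delta_j(\tau)=\sum_\tau\mu_{b,v}(\tau)\,\tau_j\Delta_j(\tau).
\]
Let $\tau^{(j)}$ be $\tau$ with its first $j$ coordinates negated. For each of the three values of $\tau_j$ we have $\tau_j\Delta_j(\tau)=F(\tau^{(j-1)})-F(\tau^{(j)})$. The sum over $j$ telescopes.
\end{proof}
\end{proposition}

\begin{lemma}\label{lem:derivatives}
Put $N(\alpha)=\omega^{|\supp\alpha|-|\alpha|}$. Fix $F$, $v$ and $j$, and let $b_1,\ldots,b_d$ be $40$-wise independent and uniform in $\B$.
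\begin{enumerate}
\item $\E_b|\partial^\alpha V_j(v)|\lesssim N(\alpha)$ for $|\alpha|\le17$.
\item $\E_b|\partial^{\alpha+\e_j}V_j(v)|\lesssim N(\alpha)$ for $|\alpha|\le16$.
\item $\sum_{|\alpha|=i}N(\alpha)\lesssim d\,\omega^{1-i}$ for $1\le i\le17$.
\end{enumerate}
\begin{proof}
We have $|\Delta_j|\le1$, and the probabilities in a coordinate that is not differentiated sum to $1$. Therefore
\[
|\partial^\alpha V_j(v)|\le\big|\varphi_{b_j}^{(\alpha_j)}(v_j)\big|\prod_{l\in\supp\alpha\setminus\{j\}}\ \sum_\nu\big|(p_{b_l}^\nu)^{(\alpha_l)}(v_l)\big| .
\]
There are at most $18$ factors, so they are independent, and Lemma \ref{lem:onedim} gives (1) and (2). For (3), the number of $\alpha$ with $|\alpha|=i$ and $|\supp\alpha|=h$ is $\lesssim d^h$. Since $d\omega\le1$, we have $d^h\omega^{h-i}\le d\,\omega^{1-i}$ for $h\ge1$.
\end{proof}
\end{lemma}

\section{Main result}\label{sec:main}
We now construct the sets $\Lambda(x,T)$ required by Proposition \ref{prop:common}. Let $0<c\le1/256$ be a small constant and $K_0$ a constant that is large in terms of $c$. The constants hidden in $\lesssim$ depend on neither. Given $K\ge K_0$, let $d$ be the power of $4$ with $K^{1/9}\le d<4K^{1/9}$, and put
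\[
t=cK^{5/9},\qquad\varepsilon=t/K,\qquad\sigma=\sqrt{K/d},\qquad\kappa=d^2\sqrt\varepsilon .
\]
As $K_0$ is large, we have $16\le d\le t$. We record that
\begin{equation}\label{eq:parameters}
\kappa\le16\sqrt c\le1,\qquad\sqrt\varepsilon/\omega=\kappa d^{-1/2},\qquad\sigma^{-1}\le\sqrt\varepsilon,\qquad t/\sigma\le cd<d/8 .
\end{equation}
The first and the last of these conditions are responsible for the exponent $5/9$.

\subsection{The sketch $Z$}
Let $\Omega$ be a field of characteristic $2$ with at least $d^2$ elements. A \emph{seed} is a pair of polynomials over $\Omega$ of degree less than $40$. The first one provides $40$-wise independent vectors $X=(X_a)_{a\in\Omega}$, each uniform in $\{\pm\e_1/\sigma,\ldots,\pm\e_d/\sigma\}$. The second one provides $40$-wise independent thresholds $b\in\B^d$, which are independent of $X$. All expectations refer to a uniformly random seed. For $A\subseteq\Omega$ let
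\[
Z(A)=\sum_{a\in A}X_a .
\]
Note that $\E X_{a,j}=0$, that $\E X_{a,j}^2=1/K$, and that $X_{a,j}X_{a,l}=0$ for $j\ne l$.

\begin{lemma}\label{lem:moments}
If $|A|\le r$ and $r\ge d$, then $\E\,Z(A)_j^{40}\lesssim(r/K)^{20}$. In particular, a product of $i\le40$ coordinates of sketches of sets of size at most $t$ has expected absolute value $\lesssim\varepsilon^{i/2}$.
\begin{proof}
Expand the power. A term with non-zero expectation involves $h\le20$ distinct elements of $A$, and its expectation is $\sigma^{-40}d^{-h}$. There are $\lesssim r^h$ such terms. As $r\ge d$, the total is $\lesssim\sigma^{-40}(r/d)^{20}=(r/K)^{20}$. The second claim follows by H\"older's inequality.
\end{proof}
\end{lemma}

From here until the main theorem, $S\subseteq\Omega$ satisfies $K-t\le|S|\le K$, and $z=Z(S)$.

\begin{lemma}\label{lem:tilt}
The probability that $\sum_j(|z_j|-\frac14)<d/8$ is $\lesssim1/d$.
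\begin{proof}
Let $h(v)=\frac34v^2-\frac1{16}v^4-\frac14$. Then $|v|-\frac14-h(v)=\frac1{16}|v|(|v|-2)^2(|v|+4)\ge0$, so it suffices to consider $\Theta=\sum_jh(z_j)$. From $\E z_j^2\ge1-\varepsilon$ and $\E z_j^4\le3+d/K\le3+\varepsilon$ we get $\E\Theta\ge d/4$.

The polynomial $\Theta^2$ has degree $8$, so we may estimate the variance under full independence. Let $z'=z-X_s$ and $\Theta_s=\sum_jh(z'_j)$. If $X_s=\pm\e_j/\sigma$, then $|\Theta-\Theta_s|\lesssim\sigma^{-1}(1+|z_j'|^3)$. Since $z'$ is independent of $X_s$, Lemma \ref{lem:moments} gives $\E(\Theta-\Theta_s)^2\lesssim\sigma^{-2}$. By the Efron--Stein inequality \cite[Theorem 3.1]{blm},
\[
\operatorname{Var}\Theta\le\sum_{s\in S}\E(\Theta-\Theta_s)^2\lesssim K\sigma^{-2}=d .
\]
The claim follows from Chebyshev's inequality.
\end{proof}
\end{lemma}

Suppose that for each $s\in S$ we are given a set $U_s$ with $s\in U_s\subseteq S$ and $|U_s|\le t$. Put $u_s=Z(U_s)$ and $\bar u_s=u_s-X_s$. As $X_s$ has only one non-zero coordinate,
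\begin{equation}\label{eq:binomial}
X_{s,j}\,u_s^\alpha=\sum_{i=0}^{\alpha_j}\binom{\alpha_j}{i}X_{s,j}^{\,i+1}\,\bar u_s^{\,\alpha-i\e_j}.
\end{equation}
We sum this over $s\in S$, and write the result as $G_{j,\alpha}+H_{j,\alpha}$. Here $G_{j,\alpha}=\sum_sX_{s,j}\bar u_s^\alpha$ collects the terms with $i=0$, and $H_{j,\alpha}$ the others. Thus $H_{j,\alpha}=0$ if $\alpha_j=0$.

\begin{lemma}\label{lem:forms}
For every choice of the sets $U_s$:
\begin{enumerate}
\item $\E|G_{j,\alpha}|\lesssim\varepsilon^{|\alpha|/2}$ for $1\le|\alpha|\le16$.
\item $\E|H_{j,\beta+\e_j}|\lesssim\varepsilon^{|\beta|/2}$ for $1\le|\beta|\le15$.
\item $\E|H_{j,\e_j}-1|\lesssim\sqrt\varepsilon$.
\end{enumerate}
\begin{proof}
By (\ref{eq:parameters}), for $i\ge1$ we have
\begin{equation}\label{eq:powers}
|X_{s,j}|^{i+1}\le\varepsilon^{(i-1)/2}X_{s,j}^2 .
\end{equation}
\begin{enumerate}
\item We estimate $\E\,G_{j,\alpha}^2$. The degree is at most $34$, so we may assume full independence. By Lemma \ref{lem:moments}, the diagonal terms contribute $\sum_sK^{-1}\E\bar u_s^{2\alpha}\lesssim\varepsilon^{|\alpha|}$.

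For $s\ne s'$ consider $\E[X_{s,j}X_{s',j}\bar u_s^\alpha\bar u_{s'}^\alpha]$. If $s'\notin U_s$, then $X_{s',j}$ is independent of the other factors, and the expectation is $0$. The same holds if $s\notin U_{s'}$. At most $Kt$ pairs remain. For these, expand $X_{s',j}\bar u_s^\alpha$ as in (\ref{eq:binomial}) into multiples of
\[
X_{s',j}^{\,i+1}\,Z(U_s\setminus\{s,s'\})^{\alpha-i\e_j},
\]
and expand $X_{s,j}\bar u_{s'}^\alpha$ symmetrically, with index $i'$. The sketches that now occur are independent of $X_s$ and $X_{s'}$. Products with $i=0$ or $i'=0$ therefore have expectation $0$. By (\ref{eq:powers}) and Lemma \ref{lem:moments}, the others have expected absolute value $\lesssim K^{-2}\varepsilon^{|\alpha|-1}$. The off-diagonal terms thus contribute $\lesssim Kt\cdot K^{-2}\varepsilon^{|\alpha|-1}=\varepsilon^{|\alpha|}$.

\item For $|\gamma|\le15$, the Cauchy--Schwarz inequality and Lemma \ref{lem:moments} give
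\[
\E\big[X_{s,j}^2|\bar u_s^\gamma|\big]\le\big(\E X_{s,j}^2\big)^{1/2}\big(\E[X_{s,j}^2\bar u_s^{2\gamma}]\big)^{1/2}\lesssim K^{-1}\varepsilon^{|\gamma|/2}.
\]
Together with (\ref{eq:powers}), this bounds the expected absolute value of each term of $H_{j,\beta+\e_j}$ by a constant times $K^{-1}\varepsilon^{|\beta|/2}$. There are at most $16K$ terms.

\item The sum $H_{j,\e_j}=\sum_sX_{s,j}^2$ has mean $|S|/K\in[1-\varepsilon,1]$ and variance at most $d/K\le\varepsilon$. \qedhere
\end{enumerate}
\end{proof}
\end{lemma}

\subsection{Preparation for the main theorem}
Suppose that for each value of $X$ we have a function $F_X:\tern^d\to\{0,1\}$. We write $V$ for the field of $F_X$ with thresholds $b$, so that $V$ depends on the seed.

\begin{definition}\label{def:score}
The \emph{score} that a set $T\subseteq\Omega$ assigns to $a\in\Omega$ is
\[
w_T(a)=\E\,\big\langle X_a,V(Z(T))\big\rangle .
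\]
The family $(F_X)$ is \emph{sound} for $S$ if for all $X$ and $\tau$ there is a set $T\subseteq S$ with $|S\setminus T|\le t$ and $F_X(\tau)=[\langle\tau,Z(T)\rangle>0]$.
\end{definition}

Soundness is what a selector guarantees. The next proposition is the heart of the argument.

\begin{proposition}\label{prop:trace}
For suitable constants $c$ and $K_0$ the following holds. If $(F_X)$ is sound for $S$, then there is an $s\in S$ such that $w_T(s)\ge1/(2K)$ for every $T\subseteq S\setminus\{s\}$ with $|S\setminus T|\le t$.
\begin{proof}
Otherwise we can choose for each $s\in S$ such a set $T_s$ with $w_{T_s}(s)<1/(2K)$. Let $U_s=S\setminus T_s$, so that $Z(T_s)=z-u_s$. Then
\[
W=\sum_{s\in S}\big\langle X_s,V(z-u_s)\big\rangle
\]
satisfies $\E W<1/2$. We show that $\E W$ is close to $1$. Taylor's formula at $z$ yields
\[
W=\sum_{j=1}^d\sum_{|\alpha|\le16}\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha V_j(z)\,(G_{j,\alpha}+H_{j,\alpha})+R,
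\]
where
\[
|R|\lesssim\sum_{s\in S}\sum_{j=1}^d|X_{s,j}|\sum_{|\alpha|=17}|u_s^\alpha|\int_0^1|\partial^\alpha V_j(z-\lambda u_s)|\,d\lambda .
\]

(i) The main term.

The terms with $\alpha=0$ add up to $\langle z,V(z)\rangle$. If we replace each $H_{j,\e_j}$ by $1$, the terms containing these add up to $-\dv V(z)$. Put $W_0=\langle z,V(z)\rangle-\dv V(z)$. By Proposition \ref{prop:div} we always have $|W_0|\le1$.

Suppose that $\sum_j(|z_j|-\frac14)\ge d/8$, and let $\tau$ be in the support of $\mu_{b,z}$. By Observation \ref{obs:support} and (\ref{eq:parameters}), every $T\subseteq S$ with $|S\setminus T|\le t$ satisfies
\[
\langle\tau,Z(T)\rangle\ge\langle\tau,z\rangle-t/\sigma>0 .
\]
Soundness forces $F_X(\tau)=1$ and $F_X(-\tau)=0$, so $W_0=1$. Lemma \ref{lem:tilt} now shows that $1-\E W_0\lesssim1/d$.

(ii) The other terms of the Taylor polynomial.

The quantities $z$, $u_s$, $G_{j,\alpha}$, $H_{j,\alpha}$ and $F_X$ depend only on $X$. Hence we can first average over $b$ using Lemma \ref{lem:derivatives}, and then over $X$ using Lemma \ref{lem:forms}. For $1\le i\le16$,
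\[
\sum_j\sum_{|\alpha|=i}\E\big|\partial^\alpha V_j(z)\,G_{j,\alpha}\big|\lesssim d\cdot d\,\omega^{1-i}\varepsilon^{i/2}=\kappa\,(\sqrt\varepsilon/\omega)^{i-1}\le\kappa .
\]
For $1\le i\le15$, part (2) of each of the two lemmas gives in the same way
\[
\sum_j\sum_{|\beta|=i}\E\big|\partial^{\beta+\e_j}V_j(z)\,H_{j,\beta+\e_j}\big|\lesssim\kappa .
\]
The replacement made in (i) costs $\sum_j\E|\partial_jV_j(z)(H_{j,\e_j}-1)|\lesssim d\sqrt\varepsilon\le\kappa$.

(iii) The remainder.

We again average over $b$ first. Using $\sum_j|X_{s,j}|=\sigma^{-1}\le1$, Lemma \ref{lem:moments} and $K\le d^9$, we find that
\[
\E|R|\lesssim K\cdot d\,\omega^{-16}\varepsilon^{17/2}=K\cdot d\omega\cdot(\sqrt\varepsilon/\omega)^{17}\le d^9\cdot d^{-1/2}\cdot\kappa^{17}d^{-17/2}\le\kappa .
\]

Altogether, $|1-\E W|\lesssim1/d+\kappa\lesssim K_0^{-1/9}+\sqrt c$. For small $c$ and large $K_0$ this contradicts $\E W<1/2$.
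\end{proof}
\end{proposition}

We fix $c$ accordingly. The sum defining $V_j$ has $3^d$ terms, which is too many to evaluate. However, for almost all seeds only a bounded number of coordinates are undetermined.

\begin{lemma}\label{lem:lists}
Let $K_0$ be large enough. Given $T\subseteq\Omega$ and access to the values $F_X(\tau)$, we can compute in time polynomial in $K$ and $|\Omega|$ a list of at most $K^2$ elements that contains every $a\in\Omega$ with $w_T(a)\ge1/(2K)$. This does not require soundness.
\begin{proof}
We approximate $w_T(a)$ by going through all $|\Omega|^{80}$ seeds. For each seed we identify the undetermined coordinates of $Z(T)$, which only requires comparing rationals after squaring. If there are $40$ or more, we let the seed contribute $0$. By Lemma \ref{lem:onedim} (2) and $40$-wise independence, this happens with probability at most $(4d\omega)^{40}\lesssim d^{-20}\le K^{-2}$. Since $|\langle X_a,V\rangle|\le2$, the resulting error is at most $1/(16K)$.

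For the other seeds, the sum in Definition \ref{def:field} has fewer than $2^{40}$ non-zero terms, and we can list them. We evaluate $\langle X_a,V(Z(T))\rangle$ up to $1/(16K)$, using a Riemann sum with polynomially many points for (\ref{eq:phi}). We thus know $w_T(a)$ up to $1/(8K)$, and we put $a$ on the list if the computed value is at least $1/(4K)$.

The list contains all required elements, and each of its elements has score at least $1/(8K)$. As vector-valued functions of the seed, the $X_a$ are pairwise orthogonal and have squared norm $d/K$. By Bessel's inequality,
\[
\sum_{a\in\Omega}w_T(a)^2\le\frac dK\,\E\|V(Z(T))\|_2^2\le\frac{4d^2}{K}.
\]
So the list has at most $256Kd^2\le K^2$ elements.
\end{proof}
\end{lemma}

\subsection{Main theorem}
It remains to pass from the small universe $\Omega$ to solutions in $\{0,1\}^m$. This is possible because the bound on the length of the list in Lemma \ref{lem:lists} does not depend on $|\Omega|$.

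\begin{theorem}\label{theo:main}
There is an absolute constant $c_0>0$ with the following property. If $\Q'$ holds, then every search problem having a window $[L,K]$ with $K-L\le c_0K^{5/9}$ can be solved in deterministic polynomial time.
\begin{proof}
Choose a positive rational $c_0\le\min\{c,K_0^{-5/9}\}$. We construct $\Lambda$ as in Proposition \ref{prop:common}. Fix an input $x$, and write $K$, $L$ and $m$ for the values at $|x|$. If $K<K_0$, then $L=K$, and we put $\Lambda(x,T)=T$. So let $K\ge K_0$, and note that $K-L\le t$.

(i) The first selector.

Let $\Omega$ be the smallest field of characteristic $2$ with more than $16mK^4$ elements. It has polynomial size, and can be constructed by exhaustive search. We identify $y\in\{0,1\}^m$ with the polynomial of degree less than $m$ having the bits of $y$ as its coefficients. For $A\subseteq\{0,1\}^m$ and $\xi\in\Omega$ let $A(\xi)=\{y(\xi)\mid y\in A\}$. We apply Lemma \ref{lem:select} to the polynomial-time predicate
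\[
g\big(x,(\xi,X,\tau),T\big)=\big[\langle\tau,Z(T(\xi))\rangle>0\big],
\]
where $X$ is given by its polynomial, and put $F^\xi_X(\tau)=\widehat g(x,(\xi,X,\tau))$.

(ii) Definition of $\Lambda$.

Let $T$ be a witness. For each $\xi\in\Omega$ we compute the list of Lemma \ref{lem:lists} for the set $T(\xi)$ and the family $(F^\xi_X)$. Let $C_\xi(T)$ be the union of this list with $T(\xi)$. There are $M\le2K^2|\Omega|$ pairs $(\xi,a)$ with $a\in C_\xi(T)$. We apply Fact \ref{fact:sudan} to these pairs, and let $\Lambda(x,T)$ consist of those resulting polynomials that are solutions of $x$. All of this takes polynomial time.

(iii) The sets $\Lambda(x,T)$ have a common element.

Call $\xi$ \emph{good} if evaluation at $\xi$ is injective on $S_x$. At most $mK^2\le|\Omega|/2$ points fail to be good. If $\xi$ is good, then $K-t\le|S_x(\xi)|\le K$, and $|S_x(\xi)\setminus T(\xi)|\le t$ for every witness $T$. In particular, $(F^\xi_X)$ is sound for $S_x(\xi)$. Let $y_\xi\in S_x$ be the solution whose value at $\xi$ is the element provided by Proposition \ref{prop:trace}. For every witness $T$, either $y_\xi(\xi)\in T(\xi)$, or $T(\xi)$ assigns it a score of at least $1/(2K)$. In both cases $y_\xi(\xi)\in C_\xi(T)$.

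Some $y\in S_x$ equals $y_\xi$ for at least $|\Omega|/(2K)$ good points $\xi$, and this $y$ does not depend on $T$. By the choice of $\Omega$,
\[
\frac{|\Omega|}{2K}>2K\sqrt{m|\Omega|}\ge\sqrt{2mM}.
\]
Hence $y\in\Lambda(x,T)$ for every witness $T$, and Proposition \ref{prop:common} applies.
\end{proof}
\end{theorem}

\section{Applications to relativized worlds}\label{sec:oracles}
The proof of Theorem \ref{theo:main} uses the search relation and the two selectors only as subroutines. It therefore remains valid, with the same $c_0$, if all machines have access to an oracle.

\begin{corollary}\label{corr:answer}
The answer to Question \ref{question} is negative. There is a window with $(K-L)^2/K=\Theta(n^{1/9})$ such that, relative to every oracle for which $\Q'$ holds, all search problems with this window can be solved in polynomial time.
\begin{proof}
Take $K(n)=n+1$ and $L=K-\lfloor c_0K^{5/9}\rfloor$.
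\end{proof}
\end{corollary}

The same choice of $L$ violates (\ref{eq:old}) whenever $K$ is not $O(\log^9n)$. So the condition already fails to be optimal for problems with polylogarithmically many solutions.

\subsection{A digression on the square root}
The following consequence of concentration of measure shows why the first selector alone cannot be expected to go beyond (\ref{eq:old}).

\begin{observation}\label{obs:barrier}
Let $s_1,\ldots,s_K$ be independent random elements of pairwise disjoint finite sets, and let $g$ be any $\{0,1\}$-valued function on sets of size $L$. Then there is a bit $i$ such that, with probability at least $1-\exp(-(K-L)^2/(2K))$, some $T\subseteq\{s_1,\ldots,s_K\}$ of size $L$ has $g(T)=i$.
\begin{proof}
Let $E_i$ be the set of tuples for which there is no such $T$. We may assume that $E_0$ and $E_1$ are non-empty. A tuple in $E_0$ and a tuple in $E_1$ agree in fewer than $L$ positions. The Hamming distance to $E_0$ is thus $0$ on $E_0$ and greater than $K-L$ on $E_1$. On one of these two sets it deviates from its mean by at least $(K-L)/2$, in a fixed direction. By the bounded differences inequality \cite[Theorem 6.2]{blm}, a one-sided deviation by $\lambda$ has probability at most $\exp(-2\lambda^2/K)$.
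\end{proof}
\end{observation}

If $(K-L)^2/K$ grows faster than $\log n$, a selector for a fixed predicate of the witness can therefore almost always answer polynomially many queries with bits chosen in advance. The informative queries are too rare to be found without help. In our algorithm a witness finds them, and the second selector removes the need for the witness.

We do not know how far this can be taken. In particular, it remains open whether Theorem \ref{theo:main} holds for every exponent less than $1$.

\end{document}
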